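\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf The boundary Harnack principle for parabolic stochastic PDEs
on non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Harnack inequality and the boundary Harnack principle for
$$
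du=D_i(a^{ij}D_ju)\,dt+\sigma^{ik}D_iu\,dw^k_t
$$
on uniform domains, a class that contains all Lipschitz and NTA domains. The
coefficients are random and only bounded and measurable, and the noise is
restricted only by stochastic parabolicity. If two solutions $u$ and $v>0$
vanish on a part of the boundary, then almost surely $u/v$ is H\"older
continuous in $(t,x)$ up to that part, with a nonrandom exponent. The estimates
are scale invariant, and their random constants have a finite moment. It follows
that all positive solutions of the Dirichlet problem have the same boundary
behavior, and that they become proportional exponentially fast.

\medskip
\noindent{\it Keywords:} stochastic partial differential equation, gradient
noise, non-smooth domain, Harnack inequality, boundary Harnack principle.

\medskip
\noindent{\it AMS subject classifications:} 60H15, 35R60, 35B65, 31B25.
\end{abstract}

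\section{Introduction}

Two positive harmonic functions that vanish on a piece of the boundary of a
Lipschitz domain vanish there at the same rate, and their quotient is H\"older
continuous up to the boundary. This is the boundary Harnack principle of Ancona,
Dahlberg and Wu; see \cite{JK} for the H\"older continuity and \cite{Ai} for
uniform domains. Its parabolic counterpart was developed in \cite{Ke,FGS,FS} and
rests on the Harnack inequality \cite{Mo}. The principle describes all solutions
near the boundary at once, even when their common rate of decay cannot be
computed.

We work on a complete probability space $(\Omega,\cF,P)$ with a filtration
$(\cF_t)$ satisfying the usual conditions and independent $(\cF_t)$-Wiener
processes $w^1,w^2,\dots$. The purpose of this article is to prove the principle
for the equation
\begin{equation}\label{main}
du=D_i(a^{ij}D_ju)\,dt+\sigma^{ik}D_iu\,dw^k_t
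\end{equation}
in a domain $\cO\subset\bR^d$, with zero values on the lateral boundary.
Repeated indices are summed.

The boundary behavior of such equations has mostly been studied by comparing $u$
with nonrandom weights. Krylov and Lototsky \cite{KL} used powers of the distance
to the boundary in a half space. Kim \cite{Kim} carried this theory over to
domains admitting the Hardy inequality, for a small range of powers, and showed
that some restriction on the range is unavoidable. Weights adapted to the domain
are available for cones and polygons when $\sigma=0$ \cite{KLS}, and on general
non-smooth domains for deterministic equations \cite{Seo}. With gradient noise,
however, the decay depends on $\omega$ and $t$. Krylov \cite{Kr03} found constant
coefficient equations on a half line whose solutions decay more slowly than any
prescribed power of the distance on a dense random set of times. Gerencs\'er
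\cite{Ge} proved that some power decay survives for $C^1$ domains and smooth
coefficients. Schauder estimates hold when the noise is tangent to a smooth
boundary \cite{Du}.

We compare solutions with one another instead. Theorems \ref{thm 1} and
\ref{thm 2} show that near the boundary
$$
u=Uv,
$$
where $v$ is any fixed positive solution and $U$ is H\"older continuous up to the
boundary. So the singularities caused by the domain and by the noise are all
carried by the single random field $v$. We know of no earlier boundary Harnack
principle for (\ref{main}) with noise transversal to the boundary, even for
smooth coefficients and domains.

Theorem \ref{thm 1} also gives the full interior Harnack inequality for
(\ref{main}). The closest earlier work is by Dareiotis and Gerencs\'er \cite{DG}.
They proved a local maximum estimate, which we use, and a weak Harnack inequality
in which the infimum falls below $\varepsilon$ with probability at most a
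negative power of $\log(1/\varepsilon)$. Wang \cite{Wa} proved a Harnack
inequality for noise of order zero. Agresti, Sauerbrey and Veraar \cite{ASV}
obtained interior H\"older continuity for smooth $\sigma$, with a random
exponent.

The classical proofs meet two obstacles. First, they normalize a solution by its
supremum over a cylinder, which is not adapted. We use barriers that do not
depend on the normalization, together with a comparison principle that holds
event by event. This lets us run the box argument of Bass and Burdzy \cite{BB},
in the form given by De Silva and Savin \cite{DS}. Second, the classical proof of
H\"older continuity applies the backward Harnack inequality \cite{FGS,FS} on
nested cylinders. Here the constants are random, and since the cylinders share
their top, the constants at different scales depend on the same noise. We work on
time slices instead. A doubling ratio $\cD$ with Gaussian weight satisfies
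$\cD_{k+1}\le X_k\cD_k^{1-\nu}$, where the $X_k$ come from disjoint time
intervals. This gives a backward Harnack inequality on average over the scales,
which is enough for a weighted contraction argument modelled on the proof of
Harris' theorem in \cite{HM}. The basic lower bound comes from Gross's device of
a time dependent exponent \cite{Gr}, used in the reverse range as in \cite{BBG}.

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, $y_+=\max(y,0)$ and
$\rho(x)=\mathrm{dist}(x,\partial\cO)$. Suprema, infima and inequalities are
understood for every $t$ and almost every $x$. Unless stated otherwise, the
letters $N$ and $c$ denote positive constants that depend only on the numbers
$d,\delta,K,\kappa$ introduced below.

\section{Main results}

\begin{assumption}\label{as 1}
The coefficients $a^{ij},\sigma^{ik}$ are jointly measurable in
$(\omega,t,x)$ and predictable. With
$\bar a^{ij}=a^{ij}-\frac12\sigma^{ik}\sigma^{jk}$, there are $\delta,K>0$ such
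that
$$
\bar a^{ij}\lambda^i\lambda^j\ge\delta|\lambda|^2,\qquad
|a\lambda|\le K|\lambda|,\qquad \lambda\in\bR^d .
$$
\end{assumption}
We take the coefficients to be defined on all of $\bR^d$. One can always put
$a=\delta I$ and $\sigma=0$ outside $\cO$.

\begin{assumption}\label{as 2}
The domain $\cO$ is bounded and $\kappa$-uniform, $\kappa\ge1$. That is, any
$x,y\in\cO$ can be joined in $\cO$ by a curve of length at most $\kappa|x-y|$,
each point $z$ of which divides it into two arcs, the shorter having length at
most $\kappa\rho(z)$.
\end{assumption}
Lipschitz domains, NTA domains and the interior of the Koch snowflake are
uniform. No condition is placed on the complement of $\cO$.

Put $c_0=1/(100\kappa)$. For $x_0\in\bar\cO$ and $r\le3\diam\cO$ define the core
$$
A_r(x_0)=\{x\in\cO\cap B_r(x_0):\rho(x)>c_0r\}.
$$
It contains a ball of radius $c_0r$. To see this, join a point close to $x_0$ to
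a point at distance more than $r/9$, and take as center the point at arc length
$r/20$. It follows that every cube of side between $N\lambda r$ and $r$ contains
a cube of comparable size that misses $\{x\in\cO:\rho\le\lambda r\}$. Repeated
subdivision then gives, for some $\beta=\beta(d,\kappa)>0$,
\begin{equation}\label{layer}
|\{x\in\cO\cap B_r(x_0):\rho(x)\le\lambda r\}|\le N\lambda^\beta r^d,
\qquad 0<\lambda\le1 .
\end{equation}

\begin{defn}\label{def sol}
Let $I=[s,T]$ and let $B$ be a ball. An adapted process $u$ is a solution in
$I\times B$ if almost surely it is bounded, vanishes outside $\cO$, and satisfies
$\zeta u\in C(I;L_2)\cap L_2(I;\mathring W^1_2(\cO))$ for all
$\zeta\in C_0^\infty(B)$, and if for each $\phi\in C^\infty_0(B\cap\cO)$
$$
(u(t),\phi)=(u(s),\phi)-\int_s^t(a^{ij}D_ju,D_i\phi)\,dt'
+\int_s^t(\sigma^{ik}D_iu,\phi)\,dw^k_{t'},\qquad t\in I,\quad (a.s.).
$$
\end{defn}
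Thus $u$ vanishes on $B\cap\partial\cO$, and nothing is prescribed on
$\partial B$. The bound on $u$ may be random.

\begin{defn}
A random variable $X\ge1$ is tame after time $s$ if
$\E(X^\vartheta|\cF_s)\le N$, where $\vartheta>0$ and $N$ depend only on
$d,\delta,K,\kappa$. It is tame if it is tame after time $0$.
\end{defn}

The two assumptions are in force from now on. The next theorem is proved in
Section \ref{sec 4}.

\begin{thm}\label{thm 1}
Let $x_0\in\bar\cO$, $0<r\le\diam\cO$ and
$Q=[0,4r^2]\times B_{10\kappa r}(x_0)$. Let $u$ and $v\ge0$ be solutions in $Q$,
and put $m=\inf_{A_r(x_0)}v(0)$. There is a tame $X$ such that almost surely
\begin{equation}\label{harnack}
\sup_{[r^2,2r^2]\times B_r(x_0)}v\le X\inf_{[3r^2,4r^2]\times A_r(x_0)}v,
\end{equation}
\begin{equation}\label{compare}
m\,|u|\le X\,\big(\sup_Q|u|\big)\,v\qquad\text{in }\
[2r^2,4r^2]\times B_{2r}(x_0).
\end{equation}
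\end{thm}

\begin{remark}
If $\rho(x_0)\ge2r$, then $A_r(x_0)=B_r(x_0)$ and (\ref{harnack}) is Moser's
inequality. At the boundary it is the Carleson estimate. If $u\ge0$ is a solution
in a suitably larger cylinder, (\ref{harnack}) at the scale $10\kappa r$ bounds
$\sup_Qu$. Then (\ref{compare}) takes Kemper's form: $u/v$ is at most $X$ times a
later interior value of $u$ divided by an earlier interior value of $v$.
\end{remark}

Our main theorem is proved in Section \ref{sec 5}.

\begin{thm}\label{thm 2}
There is $\alpha=\alpha(d,\delta,K,\kappa)\in(0,1]$ with the following property.
In the setting of Theorem \ref{thm 1}, almost surely on $\{m>0\}$, the quotient
$u/v$ has a version $U$ that is continuous on the closure of
$[3r^2,4r^2]\times(\cO\cap B_r(x_0))$. On this set, with a tame $X$,
\begin{equation}\label{holder}
|U(t,x)-U(s,y)|\le X\,\frac{\sup_Q|u|}{m}\cdot\frac{\sup_Qv}{m}
\left(\frac{|x-y|+|t-s|^{1/2}}{r}\right)^{\alpha}.
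\end{equation}
\end{thm}

For an $\cF_s$-measurable, almost surely bounded function $\xi$ on $\cO$, let
$S_{s,t}\xi$ denote the solution of the Dirichlet problem for (\ref{main}) in
$\cO$ with initial value $\xi$ at time $s$, extended by zero. It exists and is
unique \cite{KR}. The operator $S_{s,t}$ is linear over $\cF_s$-measurable
scalars, preserves positivity, and satisfies $S_{s,t}1\le1$ (see \cite{Kr13}).
The following consequence is proved in Section \ref{sec 6}.

\begin{thm}\label{thm 3}
Let $u=S_{0,\cdot}u_0$ and $v=S_{0,\cdot}v_0$, where almost surely $v_0\ge0$ and
$v_0\not\equiv0$. Put $R=\diam\cO$ and $U=u/v$. There are
$\gamma=\gamma(d,\delta,K,\kappa)>0$ and a tame $X$ such that almost surely:

(i) $U$ is locally $\alpha$-H\"older continuous on $(0,\infty)\times\bar\cO$ in
the parabolic distance;

(ii) if $u_0\ge0$, then $\sup_\cO U(t)\le X\inf_\cO U(t)$ for all $t\ge7R^2$;

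(iii) there is a random number $U_\infty$ such that
$$
\sup_\cO|U(t)-U_\infty|\le Xe^{-\gamma t/R^2}\osc_\cO U(7R^2),\qquad t\ge7R^2 .
$$
\end{thm}

\begin{remark}
By (i), two nontrivial nonnegative solutions are almost surely comparable on
$\cO$ at every $t>0$. Hence they belong to exactly the same weighted spaces
$L_p(\cO,\rho^{\theta-d}dx)$. Theorem \ref{thm 2} also applies near $\partial\cO$
to bounded solutions of the inhomogeneous equation whose free terms vanish near
$\partial\cO$. Parts (ii) and (iii) are stochastic analogues of results in
\cite{HPS}.
\end{remark}

\begin{remark}
The variable $X$ may depend on the solutions, but its moment bound does not. We
do not optimize $\alpha$, and we do not treat lower order terms. Assumption
\ref{as 2} cannot be replaced by the Hardy inequality of \cite{Kim}. A slit disc
admits that inequality, but near the middle of the slit one can take $u=v$ on one
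side and $u=0$ on the other.
\end{remark}

The next example shows that the constants must be random, and that only small
moments of them can be bounded.

\begin{example}
For $\varepsilon>0$ and $\lambda\in\bR$, the function
$v=\exp\{\lambda(x^1+w_t)+\varepsilon\lambda^2t/2\}$ satisfies
$dv=\frac12(1+\varepsilon)\Delta v\,dt+D_1v\,dw_t$, and
$$
\E\big(v(1,0)/v(3,0)\big)^p=e^{p(p-\varepsilon)\lambda^2}.
$$
Letting $\lambda\to\infty$, we see that (\ref{harnack}) forces
$\vartheta\le\varepsilon$ for this equation.
\end{example}

\section{A priori estimates}

The assumptions are invariant under translations and parabolic dilations, so all
statements apply from any nonrandom initial time. The letter $X$ denotes a tame
variable that may change from line to line. In a statement about a time interval
$[s,t]$, it is $\cF_t$-measurable and tame after $s$. We use three elementary
rules for tame variables with common constants.

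\medskip\noindent
(T1) Products of a fixed number of them, and fixed powers, are tame.

\noindent
(T2) If $b_i>0$ are nonrandom and $\sum b_i^\vartheta\le N$, then
$1\vee\sup_ib_iX_i$ is tame. In particular, $\max_{i\le n}X_i\le n^NX$, and
$X_j\le2^jX$ for all $j$ with a single $X$.

\noindent
(T3) If $X_i$ is $\cF_{t_{i+1}}$-measurable and tame after $t_i$, where
$t_1<t_2<\cdots$, then
$\E((X_1\cdots X_n)^\vartheta|\cF_{t_1})\le N^n$. In particular,
$X_1\cdots X_n\le e^{Nn}X$.

\medskip
Put $\cL y=D_i(a^{ij}D_jy)$. An adapted $y$ with paths in
$C(I;L_{2,loc}(B))\cap L_2(I;W^1_{2,loc}(B))$ is called a \emph{subsolution} in
$I\times B$ if
$$
dy=(\cL y-f)\,dt+\sigma^{ik}D_iy\,dw^k_t
$$
in the sense of distributions on the whole ball $B$, where $f\ge0$ is predictable
and locally integrable. If $f=0$, we call $y$ a \emph{free solution}. For
$\Phi\in C^2$ with bounded $\Phi'$ and $\Phi''$, mollification in $x$ and It\^o's
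formula give, as in Section 3 of \cite{DG},
\begin{equation}\label{ito}
d\Phi(y)=\big(\cL\Phi(y)-\Phi'(y)f-\Phi''(y)\bar a^{ij}D_iyD_jy\big)dt
+\sigma^{ik}D_i\Phi(y)\,dw^k_t .
\end{equation}
Now let $y$ be a solution in the sense of Definition \ref{def sol}, and let
$\Phi'(0)=0$. Then $\Phi'(y)\phi\in\mathring W^1_2(\cO)$ for all
$\phi\in C^\infty_0(B)$. So It\^o's formula in Hilbert spaces \cite{Kr13} gives
(\ref{ito}) with $f=0$ on all of $B$, across $\partial\cO$. By approximation,
$y_+^2$ is a subsolution in $I\times B$.

The event in the next lemma need not belong to $\cF_s$.

\begin{lemma}\label{lem comp}
Let $y$ be a subsolution in $[s,t]\times B_{2R}$. Consider the event that
$y(s)\le0$ in $B_{2R}$ and $y\le0$ in $[s,t]\times(B_{2R}\setminus B_R)$. Almost
surely on this event, $y\le0$ in $[s,t]\times B_{2R}$.
\end{lemma}

\pf Take $\Phi$ as in (\ref{ito}), convex, zero on $(-\infty,0]$ and positive on
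$(0,\infty)$. Take $0\le\phi\in C_0^\infty(B_{2R})$ with $\phi=1$ on $B_R$. Let
$\tau$ be the infimum of the times at which
$\int_{B_{2R}\setminus B_R}\Phi(y)\phi\,dx>0$. Before $\tau$, almost everywhere
one of $D\Phi(y)$ and $D\phi$ vanishes. By (\ref{ito}), $\int\Phi(y)\phi\,dx$
stopped at $\tau$ is a nonnegative local supermartingale. It therefore stays at
zero if it starts at zero. On the given event it starts at zero and is not
stopped before $t$. \qed

We quote the local maximum estimate, Theorem 2.1(ii) of \cite{DG}.

\begin{lemma}\label{lem DG}
Let $z$ be a free solution in a neighborhood of $\bar B_2$ for $t\in[0,4]$. Let
$\Phi\in C^2(\bR)$ be such that $\Phi'$ and $\Phi\Phi''$ are bounded and
$\Phi\Phi''\ge0$. There are $N,\vartheta>0$, depending only on $d,\delta,K$, such
that for all $b>0$ and $\lambda\ge1$
$$
P\Big(\sup_{[3,4]\times B_1}\Phi(z)^2\ge N\lambda b,\quad
\int_{7/4}^4\int_{B_{3/2}}\Phi(z)^2\,dxdt\le b\Big)\le N\lambda^{-\vartheta}.
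$$
\end{lemma}

We use it in the following form. If $z$ is a free solution in $[0,1]\times B_3$
and $Z$ is $\cF_0$-measurable, then
\begin{equation}\label{DG}
\E\Big(\int_{1/8}^1\int_{B_{5/2}}\Phi(z)^2dxdt\,\Big|\,\cF_0\Big)\le Z^2
\quad\Longrightarrow\quad
\sup_{[1/4,1]\times B_2}|\Phi(z)|\le XZ .
\end{equation}
Indeed, by conditioning on events in $\cF_0$ we may assume that $Z$ is constant.
Cover the smaller cylinder by finitely many rescaled copies of
$[3,4]\times B_1$. On each of them apply the lemma with $b$ a fixed multiple of
$\lambda Z^2$, and use Chebyshev's inequality.

\begin{lemma}\label{lem upper}
There is $\alpha_0=\alpha_0(d,\delta,K)>0$ with the following property. Let
$R\ge8r$, and let $\xi\ge0$ be $\cF_s$-measurable, almost surely bounded and
compactly supported. There is a tame $X$, the same for all solutions $y$ in
$C=[s,s+r^2]\times B_{2R}(x)$, such that for each $y$, almost surely, the
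following holds. Whenever $c_1\ge0$ and $y_+(s)\le c_1\xi$ in $B_{2R}(x)$,
$$
\sup_{[s+r^2/4,\,s+r^2]\times B_{2r}(x)}y_+\le
Xc_1\Big(r^{-d}\!\int\xi^4(x')e^{-\alpha_0|x'-x|^2/r^2}dx'\Big)^{1/4}
+Xe^{-\alpha_0R^2/r^2}\sup_Cy_+ .
$$
If $\bar\cO\subset B_R(x)$, the last term can be omitted.
\end{lemma}

\pf Let $s=0$, $x=0$, $r=1$. Let $z\ge0$ solve (\ref{main}) in $\bR^d$ with
$z(0)=\xi^2$. Let $h$ solve the Dirichlet problem in the ball $B_R$ with
$h(0)=1$, and extend it by zero. Then $0\le h\le1$, and $h^2$ is a subsolution
across $\partial B_R$. So for all rational $c_1,c_2$ we can apply Lemma
\ref{lem comp} to $y_+^2-c_1^2z-c_2^2(1-h^2)$. Approximating real constants from
above, we find that almost surely
\begin{equation}\label{barrier}
y_+^2\le c_1^2z+2(\sup_Cy_+)^2(1-h)\quad\text{in }C
\end{equation}
whenever $y_+(0)\le c_1\xi$. If $\bar\cO\subset B_R$, then $y=0$ outside $B_R$,
and we can take $c_2=0$.

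It remains to estimate $z$ and $1-h$. Put $\phi=e^{-\chi(t)|x|^2}$, where
$\chi(t)=\delta/(4K^2(2-t))$. Then
$K^2\delta^{-1}|D\phi|^2/\phi=-\partial_t\phi$. It\^o's formula for
$\int z^2\phi\,dx$ and Young's inequality give
$$
\E\Big(\int z^2(t)\phi(t)\,dx\,\Big|\,\cF_0\Big)\le\int\xi^4\phi(0)\,dx,
\qquad t\le1 .
$$
The function $1-h$ is a free solution in $B_R$, lies between $0$ and $1$, and
vanishes at $t=0$. Take a cutoff $\zeta\in C_0^\infty(B_R)$ with $\zeta=1$ on
$B_{R/2}$ and $|D\zeta|\le1$. The same calculation gives
$$
\E\Big(\int(1-h(t))^2\zeta^2\phi(t)\,dx\,\Big|\,\cF_0\Big)
\le N\int_{|x|\ge R/2}\phi(0)\,dx\le Ne^{-R^2/N}.
$$
Apply (\ref{DG}) to $z$ and to $1-h$, with $\Phi$ the identity, and insert the
results in (\ref{barrier}). \qed

The next lemma is a weak Harnack inequality with a tame constant.

\begin{lemma}\label{lem lower}
Let $\Lambda\ge1$ and $\Lambda^{-1}\le\tau/r^2\le\Lambda$. There is
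$q=q(d,\delta,K,\Lambda)\in(0,1)$ such that every almost surely bounded free
solution $z\ge0$ in $[s,s+\tau]\times B_{4r}(x)$ satisfies
$$
r^{-d/q}\|z(s)\|_{L_q(B_{2r}(x))}\le
X\inf_{[s+\tau/4,\,s+\tau]\times B_{2r}(x)}z .
$$
The constants for $X$ also depend on $\Lambda$.
\end{lemma}

\pf Rescaling space and time separately changes $\delta$ and $K$ by at most a
factor $\Lambda$. So let $s=0$, $x=0$, $r=\tau=1$. We may assume
$z\ge\varepsilon>0$, since we can add $\varepsilon$ and remove it at the end by
monotone convergence.

{\bf Step 1.} Let $V=-4\log(9-|x|^2)$, and let $\mu$ be the probability measure
on $B_3$ with density proportional to $e^{-V}$. For $p\ne0$ put
$$
F=\Big(\int z^pd\mu\Big)^{1/p},\qquad d\pi=F^{-p}z^pd\mu,\qquad \eta=Dz/z,
$$
$$
J=\int|\eta|^2d\pi,\qquad H=\int\log(F^{-p}z^p)\,d\pi .
$$
We claim that
\begin{equation}\label{LS}
0\le H\le Np^2J,\qquad \int|DV|^2d\pi\le N(1+p^2J).
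\end{equation}
The first bound is the logarithmic Sobolev inequality of Bakry and \'Emery
\cite{BGL}, which applies because $D^2V\ge\frac89I$. For the second, integration
by parts gives
$$
\int(|DV|^2-\Delta V)\,d\pi=p\int DV\cdot\eta\,d\pi ,
$$
and a direct calculation gives $\Delta V\le\frac12|DV|^2+N$.

{\bf Step 2.} Let $p(t)=q(1-16t)$ for $t\le1/8$ and $p(t)=-q$ afterwards. Since
$\partial_p\log F=p^{-2}H$, formula (\ref{ito}) gives
$d\log F=b\,dt+\psi^kdw^k_t$, where $\psi^k=\int\sigma^{ik}\eta^id\pi$ and
$$
b=(1-p)\int\bar a^{ij}\eta^i\eta^jd\pi+\int a^{ij}\eta^jD_iV\,d\pi
-\frac p2|\psi|^2+\frac{p'}{p^2}H .
$$
The passage through $p=0$ causes no difficulty, because $\log F$ is a smooth
function of $p$ and $\int p^{-1}(z^p-1)\,d\mu$.

We have $|\psi|^2\le2KJ$, $|p|\le q$ and $|p'|\le16q$. So (\ref{LS}) gives
$b\ge(\frac34\delta-Nq)J-N$. Fix $q$ so small that $b\ge\frac12\delta J-N$ and
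$2qK\le\delta$. Then the drift of $F^{-q}$ is
$$
F^{-q}\Big(-qb+\frac{q^2}2|\psi|^2\Big)\le NF^{-q}.
$$
Hence $e^{-Nt}F^{-q}$ is a nonnegative local supermartingale, and
$$
\E\Big(\int z^{-q}(t)\,d\mu\,\Big|\,\cF_0\Big)\le NF(0)^{-q}
\le N\|z(0)\|^{-q}_{L_q(B_2)},\qquad 1/8\le t\le1 .
$$
Finally apply (\ref{DG}) with a positive convex $\Phi$ that equals $z^{-q/2}$ for
$z\ge\varepsilon$ and is affine for $z\le0$. \qed

From now on $q$ is the exponent of Lemma \ref{lem lower} for a number
$\Lambda(d,\kappa)$ that is large enough for the next two proofs.

\begin{lemma}\label{lem chain}
Let $x_0\in\bar\cO$, $r\le3\diam\cO$, $0<\lambda\le c_0$ and
$G=\{x\in\cO\cap B_r(x_0):\rho(x)>\lambda r\}$. Let $r^2/30\le\tau\le r^2$, and
let $v\ge0$ be a solution in $[s,s+\tau]\times B_{3\kappa r}(x_0)$. Then
$$
r^{-d/q}\|v(s)\|_{L_q(G)}\le\lambda^{-N}X\inf_{[s+r^2/30,\,s+\tau]\times G}v .
$$
\end{lemma}

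\pf Let $r=1$ and $s=0$. Fix $x,y\in G$ and $t\in[1/30,\tau]$. Join $x$ to a
point $\bar x\in A_1(x_0)$, and $\bar x$ to $y$, by curves as in Assumption
\ref{as 2}. At arc length $\ell$ from the nearer end of either curve we have
$\rho\ge c(\lambda+\ell)$.

Choose points $x_1=x,\dots,x_n=y$ along this path, with $\bar x$ among them. Put
$r_i=\frac18\min(\rho(x_i),1)$, and let the arc from $x_i$ to $x_{i+1}$ have
length $r_i/2$, or less on arrival at $\bar x$ or $y$. Then
$$
n\le N\log(1/\lambda),\qquad c\le\sum r_i^2\le N,
$$
$$
B_{r_{i+1}}(x_{i+1})\subset B_{2r_i}(x_i),\qquad
B_{4r_i}(x_i)\subset\cO\cap B_{3\kappa}(x_0).
$$
Divide $[0,t]$ into consecutive intervals of lengths $tr_i^2/\sum r_j^2$. On the
$i$-th interval apply Lemma \ref{lem lower} in $B_{4r_i}(x_i)$. By (T3),
$$
\|v(0)\|_{L_q(B_{\lambda/8}(x))}\le
\lambda^{-N}X\inf_{[t-c\lambda^2,\,t]\times B_{\lambda/8}(y)}v .
$$
At most $\lambda^{-N}$ triples $(x,y,t)$ are needed to cover the sets in the
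statement. It remains to use (T2). \qed

\begin{lemma}\label{lem long}
Let $\diam\cO\ge1$, $0<\lambda\le c_0$ and
$G^\lambda(z)=\{x\in\cO\cap B_1(z):\rho(x)>\lambda\}$. If $\xi\ge0$,
$z,z'\in\bar\cO$ and $1/8\le t\le1$, then
$$
\|\xi\|_{L_q(G^\lambda(z))}\le
\lambda^{-N}e^{N|z-z'|^2}X\inf_{G^\lambda(z')}S_{0,t}\xi .
$$
\end{lemma}

\pf Choose balls $B_{c_0}(y)\subset A_1(z)$ and $B_{c_0}(y')\subset A_1(z')$.
Join $y$ to $y'$ as in Assumption \ref{as 2}. The curve has length at most
$\kappa(|z-z'|+2)$, and $\rho\ge4c$ on it for some $c\le c_0$. Put
$r=c/(1+|z-z'|)$, and cut the curve into $n=\lceil2\kappa/r^2\rceil$ equal arcs.
Each has length at most $r$.

On $[0,t/3]$, use Lemma \ref{lem chain} to pass from $G^\lambda(z)$ to $B_r(y)$.
On $[t/3,2t/3]$, use Lemma \ref{lem lower} $n$ times, with radius $r$ and time
$t/(3n)$, to reach $B_r(y')$. By (T3) this costs a factor $e^{Nn}X$. On
$[2t/3,t]$, use Lemma \ref{lem chain} again, which costs
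$r^{-d/q}\lambda^{-N}X$. \qed

\section{Proof of Theorem \ref{thm 1}}\label{sec 4}

Let $r=1$ and $x_0=0$. For a number $b\ge2$ to be chosen, put
$$
G_j=\{x\in\cO\cap B_3:\rho(x)>c_0b^{-j}\},\qquad E_j=(\cO\cap B_3)\setminus G_j .
$$
Then $A_1(0)\subset G_j$, and $|E_j|\le Nb^{-\beta j}$ by (\ref{layer}).

We shall use the following covering. Let $Q'\subset Q''\subset[0,4]\times B_3$ be
concentric cylinders with the same final time, whose radii and initial times
differ by at least $2^{-j-2}$. Put $r_j=4^{-j-3}$ and $R_j=2^{-j-3}$. Then $Q'$
is covered by at most $N^{j+1}$ cylinders
\begin{equation}\label{cover}
[s+r_j^2/4,s+r_j^2]\times B_{2r_j}(x)\quad\text{such that}\quad
[s,s+r_j^2]\times B_{2R_j}(x)\subset Q''.
\end{equation}
Lemma \ref{lem upper} applies to each of them.

\medskip
{\bf Step 1. Proof of (\ref{harnack}).} Put
$$
Q_j=[\tfrac12+2^{-j-1},2]\times B_{2-2^{-j}},\qquad M_j=\sup_{Q_j}v,\qquad
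m^+=\inf_{[3,4]\times A_1(0)}v .
$$
Cover $Q_j$ inside $Q_{j+1}$ as in (\ref{cover}). Apply Lemma \ref{lem upper}
with $\xi=v(s)1_{B_{2R_j}(x)}$ and $c_1=1$. Splitting $\cO\cap B_3$ into $E_j$
and $G_j$, we have
$$
\|\xi\|_{L_4}\le Nb^{-\beta j/4}M_{j+1}
+M_{j+1}^{1-q/4}\|v(s)\|^{q/4}_{L_q(G_j)} .
$$
By Lemma \ref{lem chain} with $r=3$, the last norm is at most $b^{Nj}Xm^+$. By
(T2) there are a single tame $X$ and a constant $N_1$, independent of $b$, such
that for all $j$
$$
M_j\le XN_1^j\Big\{(b^{-\beta j/4}+e^{-\alpha_04^j})M_{j+1}
+M_{j+1}^{1-q/4}(b^{Nj}m^+)^{q/4}\Big\}.
$$
Fix $b$ so that $N_1b^{-\beta/4}\le1/2$. Young's inequality now gives, with a new
tame $X$ and a constant $N_2\ge1$,
$$
M_j\le X2^{-j}M_{j+1}+XN_2^jm^+,\qquad j\ge0 .
$$
Let $j_0$ be the least integer with $X2^{-j_0}\le1/(2N_2)$. Then $N_2^{j_0}$ is
tame. The sequence $M_j$ is nondecreasing and almost surely bounded. Iterating
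from $j_0$ therefore gives $M_0\le M_{j_0}\le2XN_2^{j_0}m^+$, which is
(\ref{harnack}).

\medskip
{\bf Step 2. Proof of (\ref{compare}).} We may work on $\{m>0\}$. Now put
$Q_j=[2-2^{-j},4]\times B_{2+2^{-j}}$. By Lemma \ref{lem chain} and (T2),
\begin{equation}\label{box 1}
v\ge m/(XN_2^j)\quad\text{in }[1,4]\times G_j,\qquad j\ge0,
\end{equation}
where we increase $N_2$ if necessary.

Cover $Q_{j+1}$ inside $Q_j$ as in (\ref{cover}). Apply Lemma \ref{lem upper}
with $\xi=1_{E_j}$ to $y=u-\lambda v$, for every rational $\lambda$. The tame
factors do not depend on $\lambda$. As in Step 1, they and the powers of $r_j$
are absorbed when $b$ is large enough. So, after enlarging $X$, almost surely,
for all $j$ and all rational $\lambda$,
\begin{equation}\label{box 2}
y\le0\ \text{ at the points of }Q_j\text{ with }x\in G_j
\quad\Longrightarrow\quad
\sup_{Q_{j+1}}y_+\le X2^{-j}\sup_{Q_j}y_+ .
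\end{equation}

The rest of the argument is pathwise. Define $j_0$ as in Step 1, and put
$e_j=(2N_2)^{j_0-j}\sup_Q|u|$ and $\lambda_{j_0}=0$. We may assume $e_{j_0}>0$.
Suppose that $u\le\lambda_jv+e_j$ in $Q_j$, which is true for $j=j_0$. Choose a
rational $\lambda_{j+1}$ with
$$
e_jXN_2^j/m\le\lambda_{j+1}-\lambda_j\le2e_jXN_2^j/m .
$$
Then $y=u-\lambda_{j+1}v$ is at most $e_j$ in $Q_j$. By (\ref{box 1}) it is
nonpositive where $x\in G_j$. So (\ref{box 2}) gives
$u\le\lambda_{j+1}v+e_{j+1}$ in $Q_{j+1}$. Letting $j\to\infty$, we obtain
$$
u\le4XN_2^{j_0}m^{-1}(\sup_Q|u|)\,v\quad\text{in }[2,4]\times B_2 .
$$
The same argument applies to $-u$. \qed

\section{Proof of Theorem \ref{thm 2}}\label{sec 5}

In the two lemmas of this section we assume $0\in\bar\cO$ and $\diam\cO\ge1$.
They will be used after translation and dilation. Put $\alpha_1=\alpha_0/32$ and
$g(x)=e^{\alpha_1|x|^2}$. For $\xi\ge0$ define the doubling ratio
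$$
\cD_r(\xi)=\max\Big\{1,\ \frac{\sup_\cO\xi(x)/g(x/r)}{\inf_{A_r(0)}\xi}\Big\}.
$$

\begin{lemma}\label{lem doubling}
(i) There is $\nu=\nu(d,\delta,K,\kappa)\in(0,1)$ such that, if $\xi\ge0$ is
$\cF_0$-measurable, bounded and has a positive infimum on $A_1(0)$, then
$$
\cD_{1/2}(S_{0,3/4}\xi)\le X\,\cD_1(\xi)^{1-\nu}
$$
with an $\cF_{3/4}$-measurable tame $X$.

(ii) Let $3/4\le\tau\le1$, and let $E\subset A_1(0)$ be an $\cF_0$-measurable
random set with $|E|\ge|A_1(0)|/2$. Then, with an $\cF_\tau$-measurable tame $X$,
$$
S_{0,t}g^2(x)\le Xe^{N|x|^2}S_{0,t}1_E(x),\qquad \tau/2\le t\le\tau,\quad x\in\cO .
$$
\end{lemma}

\pf (i) Put $v=S_{0,3/4}\xi$ and
$$
V=\sup\xi/g,\qquad V'=\sup v/g^4,\qquad m'=\inf_{A_{1/2}(0)}v,\qquad
J=\int_\cO\xi^4g^{-5}dx .
$$
We have $e^{-\alpha_0|x-z|^2}\le g^{-5}(x)g^{10}(z)$. So Lemma \ref{lem upper}
gives $\sup_{B_1(z)}v\le X_zg^{5/2}(z)J^{1/4}$. Let $z$ run over a lattice and
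use (T2). This gives $V'\le XJ^{1/4}$.

For an integer $j\ge1$, divide $\cO$ into the sets $\{|x|>\sqrt j\}$,
$\{\rho\le c_0e^{-j}\}$ and the remainder. The integrand of $J$ is at most
$V^4/g$. By (\ref{layer}) applied in unit balls, the first two sets contribute at
most $Ne^{-cj}V^4$. On the remainder the integrand is at most $V^{4-q}\xi^q$.
Cover the remainder by unit balls and apply Lemma \ref{lem long} with $z'=0$. By
(T2), for all $j$ and a single $X$,
$$
J\le V^4\big\{Ne^{-cj}+Xe^{Nj}(m'/V)^q\big\}.
$$
If $m'<V$, take $j=\lceil q(N+c)^{-1}\log(V/m')\rceil$. We get
$J\le XV^4(m'/V)^{4\nu}$, where $4\nu=cq/(N+c)$. If $m'\ge V$, the same bound
holds because $J\le NV^4$. Thus $V'/m'\le X(V/m')^{1-\nu}$. Finally,
$\inf_{A_1(0)}\xi\le Xm'$ by Lemma \ref{lem long}. This proves (i).

(ii) Put $r=1/(10\kappa)$. Let $z\in\cO$ and $\tau/4\le s\le\tau-4r^2$. Lemmas
\ref{lem upper} and \ref{lem long} give
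$$
\sup_{[\tau/4,\tau]\times B_1(z)}S_{0,\cdot}g^2\le Xe^{N|z|^2},\qquad
\inf_{A_r(z)}S_{0,s}1_E\ge X^{-1}e^{-N|z|^2}.
$$
Apply (\ref{compare}) to $S_{0,\cdot}g^2$ and $S_{0,\cdot}1_E$ in
$[s,s+4r^2]\times B_1(z)$. It yields the assertion in
$[s+2r^2,s+4r^2]\times B_{2r}(z)$. Let $s$ run over a finite set and $z$ over an
$r$-net of $\cO$, and use (T2) with the weights $e^{-|z|^2}$. \qed

\begin{lemma}\label{lem step}
Let $\xi$ be as in Lemma \ref{lem doubling}(i), $\cD=\cD_1(\xi)$,
$\varepsilon>0$ and $3/4\le\tau\le1$. Let $f$, $b$ and $W$ be $\cF_0$-measurable
and such that $|f(x)-b|\le W(1+\varepsilon|x|^2)$ in $\cO$. Put
$U(t)=S_{0,t}(f\xi)/S_{0,t}\xi$. There are an $\cF_\tau$-measurable tame $X$, a
random sign $\pm$ and a constant $N_3\ge1$ such that
$$
\Big|U(t,x)-b\pm\frac{\theta W}2\Big|\le
W\Big(1-\frac\theta2+N_3\varepsilon\log(X\cD)+N_3(\varepsilon+\theta)|x|^2\Big)
$$
for all $\theta\in[0,1/(X\cD)]$, $t\in[\tau/2,\tau]$ and $x\in\cO$. Neither $N_3$
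nor the constants for $X$ depend on $\varepsilon$ or $\tau$.
\end{lemma}

\pf By Lemma \ref{lem long}, $S_{0,t}\xi>0$ in $\cO$. The operator
$T\phi=S_{0,t}(\phi\xi)/S_{0,t}\xi$ is linear and positive, and $T1=1$. One of
the sets $\{f\le b\}$ and $\{f\ge b\}$ fills at least half of $A_1(0)$. By
symmetry we may assume it is the first. Put $E=\{f\le b\}\cap A_1(0)$.

With $V=\sup\xi/g$ and $m=\inf_{A_1(0)}\xi$, we have $m1_E\le\xi\le Vg$. So Lemma
\ref{lem doubling}(ii) gives
$$
Tg\le\frac{VS_{0,t}g^2}{mS_{0,t}1_E}\le X\cD e^{N|x|^2},\qquad
T1_E\ge\frac{mS_{0,t}1_E}{VS_{0,t}g}\ge\frac{e^{-N|x|^2}}{X\cD}
\ge\theta(1-N|x|^2).
$$
Jensen's inequality holds for $T$, because the exponential is the supremum of
countably many affine functions. Hence
$$
T(|\cdot|^2)\le\alpha_1^{-1}\log Tg\le N\log(X\cD)+N|x|^2 .
$$
Now apply $T$ to the inequalities
$$
-W(1+\varepsilon|\cdot|^2)\le f-b\le W(1+\varepsilon|\cdot|^2-1_E),
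$$
and add $\theta W/2$ throughout. \qed

We turn to the theorem. Let $r=1$ and $x_0=0$. Conditioning on $\cF_0$, we may
assume $m>0$. Put $M=\sup_Q|u|$ and $M'=\sup_Qv$, so that $M'\ge m$. By Lemma
\ref{lem chain}, $v>0$ in $[1,4]\times(\cO\cap B_3)$. By (\ref{compare}),
$$
|u/v|\le W^*:=XM/m\quad\text{in }[2,4]\times(\cO\cap B_2).
$$
Fix $t^*\in[3,4]$ and $x^*\in\bar\cO\cap\bar B_1$, and put
$$
t_k=t^*-4^{-k},\qquad C_k=[t^*-4^{-k}/2,t^*]\times(\cO\cap B_{2^{-k}}(x^*)).
$$
We shall find constants $\gamma_0>0$ and $n_0$, and for each $n\ge n_0$ an event
$\Omega_n$, such that
\begin{equation}\label{claim}
P(\Omega_n^c|\cF_0)\le Ne^{-(d+3)n},\qquad
\osc_{C_n}\frac uv\le Ne^{-\gamma_0n}W^*\quad\text{on }\Omega_n\cap\{M'\le e^nm\}.
\end{equation}
Step 1 below produces a fixed number of tame variables. Steps 2 and 3 each
produce a sequence of at most $n$ tame variables to which (T3) applies. We let
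$\Omega_n$ be the event that each variable of Step 1, and the product of each of
the two sequences, is at most $e^{N_1n}$. By (T3) and Chebyshev's inequality, the
first part of (\ref{claim}) holds with some $N_1=N_1(d,\delta,K,\kappa)$. This
constant does not depend on the parameters $l$ and $\varepsilon$ of Step 3.

\medskip
{\bf Step 1. Reduction to the Dirichlet problem.} Put
$k_0=\lceil\log_2n\rceil$, $s=t_{k_0}$, $B=B_1(x^*)$ and
$$
\tilde u=S_{s,\cdot}(u(s)1_B),\qquad \tilde v=S_{s,\cdot}(v(s)1_B),\qquad
\tilde U=\tilde u/\tilde v .
$$
At time $s$ we set $\tilde U=0$ outside $B$. By positivity of $S$, we have
$|\tilde u|\le M$, $0\le\tilde v\le M'$ and $|\tilde U|\le W^*$.

The differences $u-\tilde u$ and $v-\tilde v$ are solutions in $[s,t^*]\times B$
that vanish at time $s$. Lemma \ref{lem upper} with $\xi=0$, $r=2^{-k_0}$ and
$R=1/2$ gives
$$
|u-\tilde u|\le Xe^{-\alpha_0n^2/4}M,\qquad
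|v-\tilde v|\le Xe^{-\alpha_0n^2/4}M'
$$
in $[s+4^{-k_0-1},t^*]\times B_{2^{-k_0}}(x^*)$. Put $r'=2^{-k_0}/(10\kappa)$.
By Lemma \ref{lem chain},
\begin{equation}\label{lowv}
\inf_{A_{r'}(x^*)}v(t^*-4r'^2)\ge\frac m{n^NX},\qquad
\inf_{A_{2^{-k_0}}(x^*)}v(s)\ge\frac m{n^NX}.
\end{equation}
Apply (\ref{compare}) at the scale $r'$, with final time $t^*$, to each
difference and $v$. For large $n$ we obtain in $C_n$
$$
|u-\tilde u|\le Xn^Ne^{-\alpha_0n^2/4}\frac Mm\,v,\qquad
|v-\tilde v|\le Xn^Ne^{-\alpha_0n^2/4}\frac{M'}m\,v .
$$
Since $u/v-\tilde U=(u-\tilde u)/v+\tilde U(\tilde v-v)/v$, it follows that on
$\Omega_n\cap\{M'\le e^nm\}$, for $n\ge n_0$,
\begin{equation}\label{reduce}
|u/v-\tilde U|\le e^{-n}W^*\quad\text{in }C_n .
\end{equation}

\medskip
{\bf Step 2. The doubling ratio is bounded on average.} Let $\cD^k$ be the
doubling ratio of $\tilde v(t_k)$ at the scale $2^{-k}$, centered at $x^*$. Note
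that $t_{k+1}-t_k=\frac34\,4^{-k}$. Lemma \ref{lem doubling}(i) gives
$$
\log\cD^{k+1}\le(1-\nu)\log\cD^k+\log X_k,\qquad k_0\le k<n,
$$
where $X_k$ is $\cF_{t_{k+1}}$-measurable and tame after $t_k$. By (\ref{lowv}),
$\cD^{k_0}\le n^NXM'/m$. Summing over $k$, we get on
$\Omega_n\cap\{M'\le e^nm\}$
\begin{equation}\label{average}
\sum_{k=k_0}^n\log\cD^k\le
\nu^{-1}\Big(\log\cD^{k_0}+\sum_{k=k_0}^{n-1}\log X_k\Big)\le Nn .
\end{equation}

\medskip
{\bf Step 3. Decay of the oscillation.} Let $l\ge1$ be an integer and let
$\varepsilon\in(0,1]$. Put $I=\lfloor(n-k_0)/l\rfloor$ and $k_i=k_0+il$ for
$0\le i\le I$. For large $n$ we have $I\ge n/(2l)$. Define
$$
W_i=\min_{b\in\bR}\ \sup_{x\in\cO}
\frac{|\tilde U(t_{k_i},x)-b|}{1+\varepsilon4^{k_i}|x-x^*|^2}.
$$
Both $W_i$ and the least minimizer are $\cF_{t_{k_i}}$-measurable, and
$W_0\le W^*$. Apply Lemma \ref{lem step} at time $t_{k_i}$ and scale $2^{-k_i}$.
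Take $\tau=1-4^{-l}$ if $i<I$, and $\tau=1$ if $i=I$. Denote the resulting tame
variables by $X_i'$. They come from consecutive time intervals, so (T3) applies.
Put $Y_i=\log(X_i'\cD^{k_i})\ge0$. By (\ref{average}), on
$\Omega_n\cap\{M'\le e^nm\}$,
\begin{equation}\label{sumY}
\sum_{i=0}^IY_i\le N_4n ,
\end{equation}
where $N_4\ge1$ does not depend on $l$ or $\varepsilon$.

We now fix the parameters. Choose $l$ so that $4^l\ge64N_3^2N_4\,l$, and put
$$
\theta=e^{-4N_4l},\qquad \varepsilon=4N_3\theta4^{-l}.
$$
Let $\theta_i=\theta$ if $Y_i\le4N_4l$, and $\theta_i=0$ otherwise. In both cases
$\theta_i\le e^{-Y_i}$, so $\theta_i$ is allowed in Lemma \ref{lem step}. Also
$$
N_3(\varepsilon+\theta_i)\le\tfrac12\,\varepsilon4^l
\le\big(1-\theta_i/2+N_3\varepsilon Y_i\big)\varepsilon4^l .
$$
So the quadratic term in that lemma is absorbed by the weight at the next scale,
and
$$
W_{i+1}\le W_i\,\big(1-\theta_i/2+N_3\varepsilon Y_i\big),\qquad i<I .
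$$
By (\ref{sumY}), at least $I/2\ge n/(4l)$ of the indices $i<I$ have
$\theta_i=\theta$. Therefore
$$
W_I\le W^*\exp\Big(N_3N_4\varepsilon n-\frac{\theta n}{8l}\Big)
\le W^*\exp\Big(-\frac{\theta n}{16l}\Big).
$$
Finally, Lemma \ref{lem step} for $i=I$, with $0$ in place of $\theta$, gives
$$
\osc_{C_{k_I}}\tilde U\le N(1+Y_I)W_I\le NnW_I .
$$
Since $C_n\subset C_{k_I}$, this and (\ref{reduce}) prove (\ref{claim}) with
$\gamma_0=\theta/(32l)$.

\medskip
{\bf Step 4. Conclusion.} For each $n$ choose at most $N2^{(d+2)n}$ points
$(t^*,x^*)$ so that any two points of $[3,4]\times(\cO\cap B_1)$ at parabolic
distance at most $2^{-n-2}$ lie in one of the corresponding sets $C_n$. Let
$n_1\ge n_0$ be the least integer such that all the corresponding events
$\Omega_n$ occur for all $n\ge n_1$. By (\ref{claim}),
$P(n_1>n|\cF_0)\le Ne^{-n}$, so $e^{n_1}$ is tame.

For all $n\ge n_2:=\max\{n_1,\log(M'/m)\}$, the oscillation of $u/v$ on each of
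these sets is at most $N2^{-\gamma_0n}W^*$. Together with $|u/v|\le W^*$, this
shows that $u/v$ has a $\gamma_0$-H\"older version, whose seminorm is at most
$$
N2^{n_2}W^*\le Ne^{n_1}(M'/m)W^* .
$$
This version extends to the closure, and (\ref{holder}) holds with
$\alpha=\gamma_0$. \qed

\section{Proof of Theorem \ref{thm 3}}\label{sec 6}

Let $R=1$. By Lemma \ref{lem long} and scaling, for each $t>0$ the function
$v(t)$ is almost surely bounded away from zero on compact subsets of $\cO$.
Assertion (i) follows by applying Theorem \ref{thm 2} to countably many small
cylinders that cover $(0,\infty)\times\bar\cO$.

For (ii), take $x_0\in\cO$ and $r=1$, so that $\cO\subset B_r(x_0)$. Let $m_u$
and $m_v$ be the infima of $u(3)$ and $v(3)$ over $A_1(x_0)$. By the maximum
principle and (\ref{harnack}),
$$
\sup_{t\ge3}\sup_\cO u(t)\le\sup_\cO u(2)\le Xm_u ,
$$
and the same holds for $v$. In particular, $u(7)=0$ on $\{m_u=0\}$, and there is
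nothing to prove on that event. Apply (\ref{compare}) on the time interval
$[3,7]$ to the pairs $(u,v)$ and $(v,u)$. At time $7$ we get
$$
X^{-1}m_u/m_v\le U\le Xm_u/m_v .
$$
By positivity of $S$, $\sup_\cO U(t)$ is nonincreasing in $t$ and
$\inf_\cO U(t)$ is nondecreasing. This proves (ii).

For (iii), let $n\ge1$ and put $b_n=\inf_\cO U(7n)$. This number is finite and
$\cF_{7n}$-measurable. Apply (ii), starting at time $7n$, to the nonnegative
solutions $u-b_nv$ and $v$. We obtain
$$
\osc_\cO U(7n+7)\le(1-X_n^{-1})\sup_\cO\big(U(7n+7)-b_n\big)
\le(1-X_n^{-1})\osc_\cO U(7n),
$$
where $X_n$ is $\cF_{7n+7}$-measurable and tame after $7n$. Tameness gives
$\E(1-X_n^{-1}|\cF_{7n})\le1-c$ for some $c\in(0,1)$. Hence
$$
\E\Big(\sum_{n\ge1}(1-c/2)^{-n}\prod_{i=1}^n(1-X_i^{-1})\,\Big|\,\cF_0\Big)\le N ,
$$
and so $\osc_\cO U(t)\le Xe^{-\gamma t}\osc_\cO U(7)$ for $t\ge7$. The intervals
$[\inf_\cO U(t),\sup_\cO U(t)]$ are nested, and we take $U_\infty$ to be their
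common point. \qed

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar, A stochastic flow approach
to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise,
arXiv:2511.12692.

\bibitem{Ai} H. Aikawa, Boundary Harnack principle and Martin boundary for a
uniform domain, J. Math. Soc. Japan 53 (2001).

\bibitem{BBG} D. Bakry, F. Bolley and I. Gentil, Dimension dependent
hypercontractivity for Gaussian kernels, Probab. Theory Related Fields 154
(2012).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, Analysis and Geometry of Markov
Diffusion Operators, Springer, 2014.

\bibitem{BB} R.F. Bass and K. Burdzy, A boundary Harnack principle in twisted
H\"older domains, Ann. of Math. 134 (1991).

\bibitem{DG} K. Dareiotis and M. Gerencs\'er, Local $L_\infty$-estimates, weak
Harnack inequality, and stochastic continuity of solutions of SPDEs,
J. Differential Equations 262 (2017); arXiv:1503.04472.

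\bibitem{DS} D. De Silva and O. Savin, A short proof of boundary Harnack
principle, J. Differential Equations 269 (2020).

\bibitem{Du} K. Du, Schauder estimates and classical solutions of the Dirichlet
problem for stochastic parabolic equations, arXiv:2604.17973.

\bibitem{FGS} E.B. Fabes, N. Garofalo and S. Salsa, A backward Harnack inequality
and Fatou theorem for nonnegative solutions of parabolic equations, Illinois
J. Math. 30 (1986).

\bibitem{FS} E.B. Fabes and M.V. Safonov, Behavior near the boundary of positive
solutions of second order parabolic equations, J. Fourier Anal. Appl. 3 (1997).

\bibitem{Ge} M. Gerencs\'er, Boundary regularity of stochastic PDEs, Ann. Probab.
47 (2019).

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97
(1975).

\bibitem{HM} M. Hairer and J.C. Mattingly, Yet another look at Harris' ergodic
theorem for Markov chains, Progr. Probab. 63, Birkh\"auser, 2011.

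\bibitem{HPS} J. H\'uska, P. Pol\'a\v{c}ik and M.V. Safonov, Harnack
inequalities, exponential separation, and perturbations of principal Floquet
bundles for linear parabolic equations, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 24 (2007).

\bibitem{JK} D.S. Jerison and C.E. Kenig, Boundary behavior of harmonic functions
in non-tangentially accessible domains, Adv. Math. 46 (1982).

\bibitem{Ke} J.T. Kemper, Temperatures in several variables: kernel functions,
representations, and parabolic boundary values, Trans. Amer. Math. Soc. 167
(1972).

\bibitem{Kim} K.-H. Kim, A weighted Sobolev space theory of parabolic stochastic
PDEs on non-smooth domains, J. Theoret. Probab. 27 (2014); arXiv:1109.4727.

\bibitem{KLS} K.-H. Kim, K. Lee and J. Seo, Sobolev space theory and H\"older
estimates for the stochastic partial differential equations on conic and
polygonal domains, J. Differential Equations 340 (2022).

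\bibitem{Kr03} N.V. Krylov, Brownian trajectory is a regular lateral boundary for
the heat equation, SIAM J. Math. Anal. 34 (2003).

\bibitem{Kr13} N.V. Krylov, A relatively short proof of It\^o's formula for SPDEs
and its applications, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013).

\bibitem{KL} N.V. Krylov and S.V. Lototsky, A Sobolev space theory of SPDEs with
constant coefficients in a half space, SIAM J. Math. Anal. 31 (1999).

\bibitem{KR} N.V. Krylov and B.L. Rozovskii, Stochastic evolution equations,
J. Soviet Math. 16 (1981).

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations,
Comm. Pure Appl. Math. 17 (1964).

\bibitem{Seo} J. Seo, Sobolev space theory for Poisson's and the heat equations
in non-smooth domains via superharmonic functions and Hardy's inequality,
arXiv:2304.10451.

\bibitem{Wa} Z. Wang, A probabilistic Harnack inequality and strict positivity of
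stochastic partial differential equations, Probab. Theory Related Fields 171
(2018).

\end{thebibliography}

\end{document}
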